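\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand\CC{\mathbb C}
\newcommand\RR{\mathbb R}
\newcommand\TT{\mathbb T}
\newcommand\ZZ{\mathbb Z}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cR{\mathcal R}
\newcommand\cS{\mathcal S}
\newcommand\Cpt{\mathcal K}
\newcommand\supp{\operatorname{supp}}
\newcommand\st{\mid}

\begin{document}

\title{Diagonals for non-\'etale groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be the reduced C*-algebra of a twisted groupoid with a Haar system and unit space $X$. We call the strict closure $D$ of $C_0(X)$ in the multiplier algebra $M(A)$ the \emph{diagonal}. For second countable, locally compact, Hausdorff, topologically principal groupoids, not assumed to be \'etale or to have discrete isotropy, we prove that: (i)~$D$ is maximal abelian in $M(A)$; (ii)~every diagonal preserving isomorphism is implemented by an equivalence of twisted groupoids; (iii)~two twisted groupoids are equivalent if and only if their pairs $(A,D)$ become isomorphic after stabilization by $(\Cpt(L^2[0,1]),L^\infty[0,1])$. This carries the reconstruction theorem of Kumjian and Renault beyond \'etale groupoids, and for actions of locally compact groups it gives a converse to Green's symmetric imprimitivity theorem. Equivalence cannot be improved to isomorphism, even when $C_0(X)$ itself is preserved.
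\end{abstract}

\noindent\emph{Keywords:} locally compact groupoids, twists, Cartan subalgebras, Morita equivalence, crossed products.

\noindent\emph{MSC:} 22A22, 46L05, 46L08, 46L55, 37B05.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Cartan subalgebra \cite{Renault} of a separable C*-algebra $A$ is a maximal abelian subalgebra $B$ that contains an approximate unit, is the image of a faithful conditional expectation, and has enough normalizers to generate $A$. By the theorems of Kumjian \cite{Kumjian} and Renault \cite{Renault}, such pairs are those of the form
\[
(A,B)=\bigl(C_r^*(G,\Sigma),C_0(G_0)\bigr)\;,
\]
where $\Sigma$ is a twist over a topologically principal \'etale groupoid $G$ with unit space $G_0$. Moreover, $G$ and $\Sigma$ can be reconstructed from the pair.

The algebra $A=C_r^*(G,\Sigma)$ exists as soon as $G$ has a Haar system, for instance if $G$ is a Hausdorff Lie groupoid or comes from an action of a locally compact group. But the means of reconstruction are then lost. In general $C_0(G_0)$ lies only in the multiplier algebra $M(A)$, restriction to $G_0$ is unbounded, and there are no open bisections to support normalizers. The purpose of this paper is to show that there is nevertheless a reconstruction theorem for all these groupoids, and to find its correct form.

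We shall take as \emph{diagonal} the algebra
\[
D=\textrm{the strict closure of }C_0(G_0)\textrm{ in }M(A)\;.
\]
For \'etale groupoids it carries the same information as $C_0(G_0)$, whereas for the pair groupoid of $I=[0,1]$ with Lebesgue measure we get $(A,D)=(\Cpt(L^2(I)),L^\infty(I))$. The diagonal will be seen to be maximal abelian whenever $G$ is topologically principal (Theorem~\ref{masa}). The \emph{stabilization} $(A,D)^s$ consists of $A\otimes\Cpt(L^2(I))$ and the strict closure of $D\otimes L^\infty(I)$.

Our main result (Theorem~\ref{main}) concerns twists $\Sigma$ and $\Lambda$ over second countable locally compact Hausdorff groupoids $G$ and $H$ with Haar systems, whose pairs are $(A,D)$ and $(A',D')$. If one of the groupoids is topologically principal, then
\[
(G,\Sigma)\textrm{ and }(H,\Lambda)\textrm{ are equivalent}\quad\iff\quad (A,D)^s\cong(A',D')^s\;.
\]
Here equivalence is Morita equivalence in the sense of \cite{MRW}. We shall also account for the individual isomorphisms. Each isomorphism $(A,D)\to(A',D')$, in particular each one that maps $C_0(G_0)$ onto $C_0(H_0)$, determines a linking groupoid, and it is conjugation by a multiplier of the C*-algebra of that groupoid (Theorems \ref{reconstruction} and \ref{inner}).

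Normalizers play no role in the proof. Each unit $x$ has a regular representation $\pi_x$, whose Hilbert space carries a maximal abelian algebra $\cM_x$ of multiplication operators. The twist turns out to be the groupoid of all unitaries that intertwine the pairs $(\pi_x,\cM_x)$. If two groupoids have the same C*-algebra we may therefore consider the intertwiners between the units of both. Where the isotropy is trivial, $\cM_x$ is generated by $D$, and we obtain intertwiners from one groupoid to the other. The difficulty lies at the remaining units: at a fixed point $D$ acts by scalars, and the C*-algebra of a group does not determine the group. We shall reach these units by proving that a weak limit of intertwiners is either zero or again a unitary intertwiner, and that the first alternative can always be avoided by translation.

In the last section we show that equivalence is the most one can ask for. There are non-isomorphic compact groupoids with the same pair $(A,C(G_0))$. For the Kronecker flow there is even an inner automorphism of $A$ that preserves $C(G_0)$ and moves an arc of one orbit onto a curve that meets every orbit.

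Getting past the \'etale hypothesis in this theory is the aim with which Resende and Santos introduced linearized locales \cite{RS}. Resende pursued it in \cite{Resende}, where diagonals for objects such as Lie groupoids are named as a goal, although the groupoids treated there are \'etale. The theory itself goes back to Feldman and Moore \cite{FM}. Its extensions known to us, such as those to noncommutative subalgebras \cite{Exel} and to torsion-free abelian isotropy \cite{CRST}, also concern \'etale groupoids. The results closest to ours are those of Carlsen, Ruiz, Sims and Tomforde \cite{CRS,CRST}, who characterize equivalence of suitable \'etale groupoids by Morita equivalence of pairs, and, for ample groupoids, by diagonal preserving stable isomorphism. For actions of discrete groups see \cite{Li}. As for methods, Lemma~\ref{translations} is in the spirit of Tatsuuma duality \cite{Tatsuuma}. Reading geometry from the matrix coefficients of a spatially implemented isomorphism is familiar from the rigidity of Roe algebras \cite{SpW}. Lemma~\ref{absorption} is a commutative relative of the triviality theorems of Dixmier and Douady \cite{DD} and Ozawa \cite{Ozawa}. We do not address the other half of the \'etale theory, namely an axiomatic description of the pairs $(A,D)$ that occur.

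\section{Preliminaries on groupoids}

This section sets up notation. General references are \cite{RenaultLNM,Williams} for groupoids, \cite{Lance} for Hilbert modules, and \cite{Kechris} for standard Borel spaces. All groupoids are second countable, locally compact and Hausdorff, and so are all the spaces and groups that we call locally compact. Representations are nondegenerate, and representations and isomorphisms are extended to multiplier algebras without change of notation. By Cohen factorization such extensions are strictly continuous. Inner products of Hilbert spaces are linear in the first variable.

\subsection{Twisted groupoids}

\paragraph{Basic definitions.}

Let $G$ be a groupoid with unit space $X$, source map $s$ and range map $r$, and write $G_x=s^{-1}(x)$. A \emph{Haar system} is a family of Radon measures $\lambda_x$ with support $G_x$ such that $x\mapsto\int\varphi\,d\lambda_x$ is continuous for all $\varphi\in C_c(G)$, and such that right translation by $g$ carries $\lambda_{r(g)}$ to $\lambda_{s(g)}$. Its existence implies that $r$ and $s$ are open. A unit is \emph{free} if its isotropy group in $G$ is trivial, and $G$ is \emph{topologically principal} if the free units are dense.

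A \emph{twist} over $G$ is a groupoid $\Sigma$ with unit space $X$ and a free continuous action of $\TT$ that preserves $r$ and $s$, such that $(t\alpha)(t'\beta)=tt'(\alpha\beta)$ and $\Sigma/\TT=G$. By a \emph{twisted groupoid} we mean a triple $\cG=(G,\Sigma,\lambda)$. Functions on $G$ are regarded as $\TT$-invariant functions on $\Sigma$. We also write $\lambda$ for the Haar system of $\Sigma$ obtained by using the normalized Haar measure of $\TT$.

\paragraph{Equivalences.}

Let $\cG=(G,\Sigma,\lambda)$ and $\cH=(H,\Lambda,\mu)$ have unit spaces $X$ and $Y$. A \emph{linking twist} for them is a twist $\Xi$ over a groupoid $L$ with open range map and unit space $X\sqcup Y$, such that $\Xi$ restricts to $\Sigma$ on $X$ and to $\Lambda$ on $Y$, and every orbit meets both $X$ and $Y$. If one exists, $\cG$ and $\cH$ are \emph{equivalent}.

This is the usual equivalence relation. The arrows of $\Xi$ from $Y$ to $X$ form a $(\Sigma,\Lambda)$-equivalence \cite{MRW} on which the two circle actions agree, and any such equivalence has a linking groupoid. In particular, the trivial twists over $G$ and $H$ are equivalent if and only if $G$ and $H$ are. The groupoid $L$ has a Haar system that restricts to $\lambda$ and $\mu$ \cite[\S2]{SW}, and we denote the resulting twisted groupoid by $\cL$.

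\paragraph{Pullbacks.}

A \emph{measured space over $X$} is a locally compact space $W$ with a continuous surjection $\varrho:W\to X$ and Radon measures $m^x$ with support $\varrho^{-1}(x)$, such that $x\mapsto\int u\,dm^x$ is continuous for all $u\in C_c(W)$. Then $\varrho$ is open. The \emph{pullback} $\cG[W]$ has unit space $W$, twist
\[
\Sigma[W]=\{(z,\gamma,z')\in W\times\Sigma\times W\st \varrho(z)=r(\gamma),\ s(\gamma)=\varrho(z')\}\;,
\]
and Haar measure $dm^{r(\gamma)}(z)\,d\lambda_{\varrho(z')}(\gamma)$ at $z'$. It is equivalent to $\cG$, with linking twist $\Sigma[X\sqcup W]$.

\subsection{Reduced C*-algebras}

\paragraph{Regular representations.}

Call a function $f$ on $\Sigma$ or on $\Sigma_x$ \emph{equivariant} if $f(t\alpha)=tf(\alpha)$ for $t\in\TT$. The compactly supported continuous equivariant functions on $\Sigma$ form a $*$-algebra $C_c(\cG)$, with
\[
(f*f')(\alpha)=\int f(\alpha\beta^{-1})f'(\beta)\,d\lambda_{s(\alpha)}(\beta)\;,\qquad f^*(\alpha)=\overline{f(\alpha^{-1})}\;.
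\]
Let $E_x$ be the Hilbert space of equivariant functions in $L^2(\Sigma_x,\lambda_x)$. The restrictions $f_x=f\vert_{\Sigma_x}$, for $f\in C_c(\cG)$, are dense in it. The \emph{regular representation} on $E_x$ is $\pi_x(f)\xi=f*\xi$, and $A=C_r^*(\cG)$ is the completion of $C_c(\cG)$ in the norm $\sup_x\|\pi_x(f)\|$. The algebra $C_0(X)$ embeds nondegenerately in $M(A)$ by $bf=(b\circ r)f$ and $fb=(b\circ s)f$.

Let $\cM_x$ be the maximal abelian algebra of multiplications by $L^\infty(G_x,\lambda_x)$ on $E_x$. It is generated by the operators $\varphi_x$ of multiplication by functions $\varphi\in C_c(G)$. Each $\gamma\in\Sigma$ defines a unitary
\[
R_\gamma:E_{s(\gamma)}\to E_{r(\gamma)}\;,\qquad (R_\gamma\xi)(\alpha)=\xi(\alpha\gamma)\;,
\]
which intertwines the regular representations and conjugates $\cM_{s(\gamma)}$ onto $\cM_{r(\gamma)}$. We have $R_{\gamma\gamma'}=R_\gamma R_{\gamma'}$ and $R_{t\gamma}=tR_\gamma$.

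\paragraph{The Hilbert bundle.}

The sections $x\mapsto f_x$ are dense in a countably generated Hilbert $C_0(X)$-module, which by Kasparov's stabilization theorem is an orthogonal summand of $C_0(X,\ell^2)$. So we shall regard all the $E_x$ as subspaces of $\ell^2$, in such a way that each $x\mapsto f_x$ is norm continuous and the projections $P_x$ onto $E_x$ vary strongly continuously. Operators between these subspaces are extended by zero to $\ell^2$. Then $x\mapsto\varphi_x$ and $x\mapsto\pi_x(a)$ are strongly continuous for $\varphi\in C_c(G)$ and $a\in A$, as one sees by applying them to the sections $f_x$. By nondegeneracy the same holds for $a\in M(A)$.

\paragraph{Borel functions.}

Let $B_c(\cG)$ be the convolution $*$-algebra of bounded equivariant Borel functions on $\Sigma$ that vanish outside a compact set. Say that $f_n\to f$ \emph{boundedly} if the convergence is pointwise and the $f_n$ are uniformly bounded and vanish outside a common compact set. Then $B_c(\cG)$ is the smallest set that contains $C_c(\cG)$ and is closed under such limits.

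Let $\rho$ be a representation of $A$. Its matrix coefficients are given on $C_c(\cG)$ by Radon measures, so $\rho$ extends to a map $B_c(\cG)\to\rho(A)''$ that turns bounded convergence into weak operator convergence. Passing to limits in one variable at a time shows that the extension is a $*$-homomorphism, and that $\rho(bf)=\rho(b)\rho(f)$ and $\rho(fb)=\rho(f)\rho(b)$ for bounded Borel functions $b$ on $X$. Here $\rho(b)\in\rho(C_0(X))''$ is given by the spectral theorem. The extension of $\pi_x$ still acts by convolution.

\section{Diagonals}

In this section $\cG=(G,\Sigma,\lambda)$ is a twisted groupoid with unit space $X$, and $A=C_r^*(\cG)$. We first study how $\pi_x$ interacts with $\cM_x$, and then determine what the diagonal sees of this.

\subsection{Multiplication operators}

\paragraph{Compactness.}

\begin{lemma}\label{compact}
Let $a\in A$.
\begin{enumerate}
\item\label{compact1} For $\varphi\in C_c(G)$ the operators $\pi_x(a)\varphi_x$ are compact and depend norm continuously on $x$. As $a$ and $\varphi$ vary they span a dense subspace of $\Cpt(E_x)$. In particular $\pi_x(A)\cup\cM_x$ acts irreducibly.
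\item\label{compact2} Let $x_n\to x$, let $(\xi_n)$ be norm convergent in $\ell^2$, and let $d_n\in\cM_{x_n}$ be uniformly bounded. Then the sequence $\pi_{x_n}(a)d_n\xi_n$ is relatively compact in $\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the compactly supported continuous kernels $k$ on $\{(\alpha,\beta)\st s(\alpha)=s(\beta)\}$ that satisfy $k(t\alpha,t'\beta)=t\overline{t'}k(\alpha,\beta)$. If such kernels converge uniformly, with supports in a fixed compact set, their integral operators on $E_x$ converge in the Hilbert--Schmidt norm, uniformly in $x$. By the Stone--Weierstrass theorem and averaging over $\TT^2$, each of the two families
\[
f(\alpha)\overline{f'(\beta)}\qquad\textrm{and}\qquad f(\alpha\beta^{-1})\varphi(\beta)\qquad\bigl(f,f'\in C_c(\cG),\ \varphi\in C_c(G)\bigr)
\]
spans a subspace of kernels which is dense in this sense. The first family gives rank one operators that are norm continuous in $x$, and the second gives $\pi_x(f)\varphi_x$. This proves \eqref{compact1}.

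For \eqref{compact2}, let $\xi=\lim\xi_n$ and $\varepsilon>0$, and choose $\varphi$ with $\|\varphi_x\xi-P_x\xi\|<\varepsilon$. Then $\|\varphi_{x_n}\xi_n-P_{x_n}\xi_n\|<\varepsilon$ for large $n$. So the given sequence is eventually within $\varepsilon\|a\|\sup\|d_n\|$ of
\[
\pi_{x_n}(a)d_n\varphi_{x_n}\xi_n=\bigl(\pi_{x_n}(a)\varphi_{x_n}\bigr)d_n\xi_n\;,
\]
which is relatively compact by \eqref{compact1}.
\end{proof}

\paragraph{A norm estimate.}

\begin{lemma}\label{schur}
For each $f\in C_c(\cG)$ there is $c_f>0$ such that, for all $x\in X$ and $d\in\cM_x$,
\[
\|d\,\pi_x(f)\|\le c_f\sup_{r(\gamma)=x}\|d\,R_\gamma f_{s(\gamma)}\|\;.
\]
Hence, if the operators $d_x\in\cM_x$ satisfy $R_\gamma d_{s(\gamma)}=d_{r(\gamma)}R_\gamma$ for all $\gamma\in\Sigma$, then
\begin{equation}\label{schur2}
\sup_x\|d_x\pi_x(f)\|\le c_f\sup_x\|d_xf_x\|\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $c_f^2>\sup_y\lambda_y\bigl((\supp f)^{-1}\bigr)$. For fixed $\alpha$, the set of $\beta$ with $f(\alpha\beta^{-1})\neq0$ has measure at most $c_f^2$. By the Cauchy--Schwarz inequality,
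\[
|d(\alpha)(f*\xi)(\alpha)|^2\le c_f^2\int|d(\alpha)f(\alpha\beta^{-1})|^2\,|\xi(\beta)|^2\,d\lambda_x(\beta)\;.
\]
Now integrate over $\alpha$, noting that $\alpha\mapsto f(\alpha\beta^{-1})$ is the vector $R_{\beta^{-1}}f_{r(\beta)}$.
\end{proof}

\paragraph{Intertwiners.}

By an \emph{intertwiner} from $y$ to $x$ we mean a unitary $U:E_y\to E_x$ such that
\[
U\pi_y(a)U^*=\pi_x(a)\quad\textrm{for all }a\in A\;,\qquad U\cM_yU^*=\cM_x\;.
\]
Let $\mathbb B$ be the closed unit ball of the operators on $\ell^2$, with the weak operator topology. It is compact and metrizable.

\begin{lemma}\label{translations}
The map $\gamma\mapsto(r(\gamma),R_\gamma,s(\gamma))$ is a homeomorphism from $\Sigma$ onto the subspace of $X\times\mathbb B\times X$ formed by the triples $(x,U,y)$ in which $U$ is an intertwiner from $y$ to $x$.
\end{lemma}

\begin{proof}
Let $U$ be an intertwiner. By von Neumann's point realization theorem, the isomorphism $\cM_y\to\cM_x$ comes from a nonsingular Borel bijection between conull subsets of $G_x$ and $G_y$. This bijection determines $U$ up to a unitary in $\cM_x$, and that unitary can be absorbed into the choice of a lift to the twist. Thus
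\begin{equation}\label{weighted}
(U\xi)(\alpha)=w(\alpha)\,\xi(\tau(\alpha))\;,
\end{equation}
where $\tau$ is a $\TT$-equivariant nonsingular Borel bijection between conull subsets of $\Sigma_x$ and $\Sigma_y$, and $w>0$ is the square root of its Radon--Nikodym derivative. Comparing the kernels of $\pi_x(f)$ and $U\pi_y(f)U^*$ we obtain
\[
f(\alpha\beta^{-1})=w(\alpha)w(\beta)\,f\bigl(\tau(\alpha)\tau(\beta)^{-1}\bigr)
\]
for almost all $(\alpha,\beta)$. Since $C_c(\cG)$ is separable in the uniform norm, the exceptional set can be chosen independently of $f$. Outside it we must have $\tau(\alpha)\tau(\beta)^{-1}=\alpha\beta^{-1}$ and $w(\alpha)w(\beta)=1$. Fixing a suitable $\beta$ and setting $\gamma=\beta^{-1}\tau(\beta)$, we get $\tau(\alpha)=\alpha\gamma$ and $w(\alpha)=1$ almost everywhere. So $U=R_\gamma$.

Next, for $f,f'\in C_c(\cG)$ we have
\[
\langle R_\gamma f_{s(\gamma)},f'_{r(\gamma)}\rangle=(f'^**f)(\gamma)\;,
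\]
which is continuous and compactly supported in $\gamma$. So our map, which is clearly injective, is continuous. Moreover $R_{\gamma_n}\to0$ weakly whenever $\gamma_n$ leaves all compact sets while $r(\gamma_n)$ and $s(\gamma_n)$ converge. Suppose that the images of $\gamma_n$ converge to the image of $\gamma$. Since $R_\gamma\ne0$, every subsequence of $(\gamma_n)$ has a convergent subsequence, whose limit is $\gamma$ by injectivity. Hence $\gamma_n\to\gamma$.
\end{proof}

\subsection{The diagonal of a twisted groupoid}

\paragraph{Basic definition and facts.}

The \emph{diagonal} $D=D(\cG)$ is the strict closure of $C_0(X)$ in $M(A)$, and $(A,D)$ is the \emph{pair} of $\cG$. An isomorphism of pairs is an isomorphism of C*-algebras that maps one diagonal onto the other.

The diagonal is a commutative C*-algebra, and $\rho(D)''=\rho(C_0(X))''$ for every representation $\rho$ of $A$. In particular $\pi_x(D)\subset\cM_x$. If $x$ is free then $r$ is injective on $G_x$, so
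\begin{equation}\label{freemasa}
\pi_x(D)''=\cM_x\;,
\end{equation}
and $\pi_x$ is irreducible by Lemma~\ref{compact}.

\begin{example}
If $G$ is \'etale, with counting measures, then $C_0(X)$ lies in $A$ and contains an approximate unit of $A$. Hence $D=C_b(X)$ and $D\cap A=C_0(X)$. So for \'etale groupoids the isomorphisms of pairs are those that preserve $C_0(X)$.
\end{example}

\paragraph{Maximality.}

\begin{theorem}\label{masa}
If $G$ is topologically principal then $D$ is the commutant of $C_0(X)$ in $M(A)$. In particular it is maximal abelian.
\end{theorem}

\begin{proof}
Let $d\in M(A)$ commute with $C_0(X)$. By \eqref{freemasa}, $\pi_x(d)$ commutes with every $\varphi_x$ if $x$ is free. By continuity this holds for all $x$, so $\pi_x(d)\in\cM_x$.

We first represent $d$ by a single Borel function. Let $f\in C_c(\cG)$. The section $x\mapsto\pi_x(d)f_x$ is continuous and compactly supported, so there are $f^n\in C_c(\cG)$ with $\sup_x\|\pi_x(d)f_x-f^n_x\|\le2^{-n}$. For every $x$ the quotients $f^n/f$ converge to $\pi_x(d)$ almost everywhere on the part of $G_x$ where $f\ne0$. Using countably many $f$ we obtain a Borel function $F$ on $G$, with $|F|\le\|d\|$, whose restriction to $G_x$ represents $\pi_x(d)$ for every $x$.

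Choose a Borel function $\kappa\ge0$ on $G$ with $\int\kappa\,d\lambda_y=1$ for all $y$, and let
\[
b_0(y)=\int F(k^{-1})\kappa(k)\,d\lambda_y(k)\;.
\]
Fix $x$. Since the translations intertwine the operators $\pi_y(d)$, for each $k\in G_x$ we have $F(gk^{-1})=F(g)$ for almost all $g\in G_x$. By Fubini's theorem, for almost all $g$ this holds for almost all $k$. As $k\mapsto kg^{-1}$ carries $\lambda_x$ to $\lambda_{r(g)}$, it follows that $F=b_0\circ r$ almost everywhere on $G_x$.

Now let $\mathcal F\subset C_c(\cG)$ be finite and let $\varepsilon>0$. For $b\in C_c(X)$ put
\[
h_b(x)=\sum_{f\in\mathcal F}\|\pi_x(d-b)f_x\|^2=\sum_{f\in\mathcal F}\int\bigl(|b_0-b|^2\circ r\bigr)\,|f|^2\,d\lambda_x\;.
\]
These functions are continuous, vanish outside a fixed compact set $S$, and depend convexly on $b$. Suppose that none of them is everywhere less than $\varepsilon$. Then the convex set of functions in $C(S,\RR)$ that dominate some $h_b$ is disjoint from the open convex set $\{h\st h<\varepsilon\}$. The Hahn--Banach theorem yields a probability measure $\nu$ on $S$ with $\int h_b\,d\nu\ge\varepsilon$ for all $b$. But this integral is the squared distance from $b_0$ to $b$ in the $L^2$ space of a finite Borel measure on $X$, in which $C_c(X)$ is dense. This is a contradiction.

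So $h_b<\varepsilon$ for some $b$, and by truncating we may assume $\|b\|\le\|d\|$. By \eqref{schur2}, both $\|(d-b)f\|$ and $\|(d-b)^*f\|$ are at most $c_f\sqrt\varepsilon$ for $f\in\mathcal F$. Hence $d\in D$.
\end{proof}

Consequently, for two topologically principal groupoids with unit spaces $X$ and $Y$, an isomorphism $\Phi$ of the C*-algebras preserves diagonals if and only if $\Phi(C_0(X))$ commutes with $C_0(Y)$.

\paragraph{Free units.}

The next two lemmas will allow us to recognize the regular representations at free units in terms of $(A,D)$. Note that orbits are $\sigma$-compact, hence Borel.

\begin{lemma}\label{orbitrep}
Let $x$ be a free unit with orbit $O$. Any representation $\rho$ of $A$ such that $\rho(\chi_O)=1$ is a multiple of $\pi_x$.
\end{lemma}

\begin{proof}
The map $(g,h)\mapsto gh^{-1}$ from $G_x\times G_x$ to $G$ is continuous and injective, so it is a Borel isomorphism onto $r^{-1}(O)$. Given bounded equivariant Borel functions $\xi,\zeta$ on $\Sigma_x$ that vanish outside a compact set, we may therefore define $\theta_{\xi,\zeta}\in B_c(\cG)$ by
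\[
\theta_{\xi,\zeta}(\alpha\beta^{-1})=\xi(\alpha)\overline{\zeta(\beta)}\qquad(\alpha,\beta\in\Sigma_x)\;,
\]
and by zero elsewhere. We have $f*\theta_{\xi,\zeta}=\theta_{f*\xi,\zeta}$ for $f\in C_c(\cG)$, and $\theta_{\xi,\zeta}^**\theta_{\xi,\zeta}=\|\xi\|^2\theta_{\zeta,\zeta}$. So for any vector $v$ the map $\xi\mapsto\rho(\theta_{\xi,\zeta})v$ extends to a scalar multiple of an isometry that intertwines $\pi_x$ with $\rho$. The ranges of all the $\rho(\theta_{\xi,\zeta})$ thus lie in the largest invariant subspace $N$ on which $\rho$ is a multiple of $\pi_x$.

Let $Q\subset\Sigma_x$ be compact and $\TT$-invariant, and let $f\in C_c(\cG)$. The function $\chi_{r(Q)}f$ vanishes outside $QQ'^{-1}$, where $Q'=(\supp f)^{-1}Q$ is compact. By the monotone class theorem it is obtained from linear combinations of the $\theta_{\xi,\zeta}$ by iterated bounded limits. So the range of $\rho(\chi_{r(Q)})\rho(f)$ lies in $N$. Letting $Q$ exhaust $\Sigma_x$, we see that $N$ is the whole space.
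\end{proof}

\begin{lemma}\label{freecriterion}
If $\pi_x(D)''$ is maximal abelian in $\pi_x(A)''$ then $x$ is free.
\end{lemma}

\begin{proof}
Let $O$ be the orbit of $x$ and $K$ its isotropy group in $\Sigma$. Suppose that $x$ is not free, and choose $k\in K\setminus\TT x$. Since $\Sigma_x$ is $\sigma$-compact, $r:\Sigma_x\to O$ has a Borel section $c$, and $(u,\kappa)\mapsto c(u)\kappa$ is a Borel isomorphism $O\times K\to\Sigma_x$. By right invariance and the uniqueness of Haar measure, $\lambda_x$ corresponds to the product of a $\sigma$-finite measure $\nu$ on $O$ and a right Haar measure on $K$.

Choose a Borel set $N\subset O$ with $\nu(N)>0$ and $c(N)$ relatively compact, and define a bounded operator on $E_x$ by
\[
(V\xi)(c(u)\kappa)=\chi_N(u)\,\xi(c(u)k\kappa)\;.
\]
It commutes with $\pi_x(C_0(X))$. It does not lie in $\cM_x$, because translation by $k$ does not commute with multiplication by $C_0(K/\TT)$. For $f\in C_c(\cG)$ we have $V\pi_x(f)=\pi_x(f')$, where $f'\in B_c(\cG)$ is given by
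\[
f'(\gamma)=f\bigl(c(u)\,k\,c(u)^{-1}\gamma\bigr)\quad\textrm{if }u=r(\gamma)\in N\;,
\]
and by zero otherwise. Hence $V\pi_x(A)\subset\pi_x(A)''$, and so $V\in\pi_x(A)''$. This shows that $\pi_x(D)''$ is not maximal abelian.
\end{proof}

\section{Groupoids via diagonals}

We now construct an equivalence from an isomorphism of pairs. Throughout this section $\cG=(G,\Sigma,\lambda)$ and $\cH=(H,\Lambda,\mu)$ are twisted groupoids with unit spaces $X$ and $Y$, the groupoid $G$ is topologically principal, and
\[
\Phi:\bigl(C_r^*(\cG),D(\cG)\bigr)\to\bigl(C_r^*(\cH),D(\cH)\bigr)
\]
is an isomorphism of pairs. Except in Theorem~\ref{inner} we use $\Phi$ to identify the two pairs, and call them $(A,D)$.

\subsection{The groupoid of intertwiners}

\paragraph{Basic definitions and facts.}

Every $p\in X\sqcup Y$ has a Hilbert space $E_p\subset\ell^2$, a representation $\pi_p$ of $A$, and a maximal abelian algebra $\cM_p$. So the definition of intertwiner makes sense between any two such points. Let
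\[
\Xi=\{(p,U,q)\in(X\sqcup Y)\times\mathbb B\times(X\sqcup Y)\st U\textrm{ is an intertwiner from }q\textrm{ to }p\}\;.
\]
We compose triples by $(p,U,q)(q,U',q')=(p,UU',q')$, and let $\TT$ act by scalar multiplication on $U$.

If $(p_n,U_n,q_n)\to(p,U,q)$ in $\Xi$ then $\|U_n\xi\|=\|P_{q_n}\xi\|\to\|P_q\xi\|=\|U\xi\|$ for all $\xi$. So $U_n\to U$ strongly, and likewise $U_n^*\to U^*$. Hence the operations of $\Xi$ are continuous. By Lemma~\ref{translations} its restrictions to $X$ and $Y$ are $\Sigma$ and $\Lambda$. We write
\[
Z=\{(x,U,y)\in\Xi\st x\in X,\ y\in Y\}\;.
\]

\begin{lemma}\label{dense}
The set $r(Z)$ contains every free unit of $G$, and $s(Z)$ is dense in $Y$.
\end{lemma}

\begin{proof}
Let $x\in X$ be free, with orbit $O$. Let $Q\subset G_x$ be compact with $\lambda_x(Q)>0$, and let $b_n\in C_c(X)$ decrease pointwise to $\chi_{r(Q)}$. For $y\in Y$ we regard $\pi_y$ as a representation of $C_r^*(\cG)$, so that it applies to bounded Borel functions on $X$.

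Suppose that $\pi_y(\chi_{r(Q)})=0$ for all $y\in Y$. For $f\in C_c(\cH)$ the compactly supported continuous functions $y\mapsto\|\pi_y(b_n)f_y\|$ then decrease to zero, and they do so uniformly by Dini's theorem. Since $b_n\in D(\cH)$, we may apply \eqref{schur2} to $\cH$ and obtain $\|b_nf\|\to0$. Thus $b_na\to0$ for all $a\in A$. This is impossible, because $\pi_x(b_n)$ converges strongly to multiplication by $\chi_Q$.

So $\pi_y(\chi_O)\ne0$ for some $y\in Y$. This projection commutes with $\pi_y(A)$ because $O$ is $G$-invariant, and it lies in $\pi_y(D)''\subset\cM_y$. By Lemma~\ref{compact} it equals $1$. By Lemma~\ref{orbitrep}, $\pi_y$ is a multiple of $\pi_x$, and then \eqref{freemasa} shows that $\pi_y(D)''$ is maximal abelian in $\pi_y(A)''$. By Lemma~\ref{freecriterion}, $y$ is a free unit of $H$. Hence $\pi_y$ is irreducible, and there is a unitary $U$ that conjugates it to $\pi_x$. It carries $\cM_y=\pi_y(D)''$ onto $\cM_x=\pi_x(D)''$, so $(x,U,y)\in Z$.

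In particular $r(Z)$ is dense in $X$. By strong continuity the representations $\pi_x$ with $x\in r(Z)$ are jointly faithful, and therefore so are the $\pi_y$ with $y\in s(Z)$. If $s(Z)$ were not dense there would be a nonzero $f\in C_c(\cH)$ vanishing on all arrows with source in $s(Z)$. As $s(Z)$ is $H$-invariant, $f$ would be annihilated by all these representations.
\end{proof}

\paragraph{Limits of intertwiners.}

The following lemma is the main step. It says that a sequence of intertwiners that keeps some of the mass of one vector in a compact set keeps all the mass of every vector.

\begin{lemma}\label{dichotomy}
Let $(p_n,U_n,q_n)\in\Xi$ converge to $(p,T,q)$ in $(X\sqcup Y)\times\mathbb B\times(X\sqcup Y)$. Suppose that $\|\varphi_{p_n}U_n\xi\|$ does not tend to zero, for some $\varphi\in C_c(G\sqcup H)$ and $\xi\in E_q$. Then $(p,T,q)\in\Xi$. This is the case, in particular, if $T\ne0$.
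\end{lemma}

\begin{proof}
By strong continuity we have $T=P_pTP_q$ and $T\pi_q(a)=\pi_p(a)T$ for all $a\in A$. Consider the closed subspace
\[
V=\{\zeta\in E_q\st\|T\zeta\|=\|\zeta\|\}=\{\zeta\in E_q\st T^*T\zeta=\zeta\}\;.
\]
For $\zeta\in E_q$ we have $\|U_n\zeta\|\to\|\zeta\|$, and $U_n\zeta\to T\zeta$ weakly. So $\zeta\in V$ if and only if $(U_n\zeta)$ converges in norm, and for this it suffices that a subsequence does.

We claim that $V$ is either $0$ or $E_q$. Let $\zeta\in V$, $a\in A$ and $\psi\in C_c(G\sqcup H)$. Since $U_n\psi_{q_n}U_n^*\in\cM_{p_n}$, Lemma~\ref{compact}\eqref{compact2} shows that the sequence
\[
U_n\pi_{q_n}(a)\psi_{q_n}\zeta=\pi_{p_n}(a)\,\bigl(U_n\psi_{q_n}U_n^*\bigr)\,U_n\zeta
\]
is relatively compact. As $\pi_{q_n}(a)\psi_{q_n}\zeta\to\pi_q(a)\psi_q\zeta$, it follows that $\pi_q(a)\psi_q\zeta\in V$. By Lemma~\ref{compact}\eqref{compact1}, $V$ is invariant under $\Cpt(E_q)$, and the claim follows. The same argument applies to $V'=\{\zeta\in E_p\st\|T^*\zeta\|=\|\zeta\|\}$.

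Next we show that $V\ne0$. Let $d_n=U_n^*|\varphi_{p_n}|^2U_n\in\cM_{q_n}$. After passing to a subsequence we have $\langle d_n\xi,\xi\rangle\ge\delta$ for some $\delta>0$. Choose a self-adjoint $a\in A$ with $\pi_q(a)\xi$ so close to $\xi$ that the vectors $\zeta_n=\pi_{q_n}(a)d_n\xi$ satisfy
\[
|\langle\zeta_n,\xi\rangle|=|\langle d_n\xi,\pi_{q_n}(a)\xi\rangle|\ge\delta/2
\]
for large $n$. The sequence $(\zeta_n)$ is relatively compact by Lemma~\ref{compact}\eqref{compact2}. The sequence
\[
U_n\zeta_n=\bigl(\pi_{p_n}(a)|\varphi_{p_n}|^2\bigr)U_n\xi
\]
is relatively compact by Lemma~\ref{compact}\eqref{compact1}. So along a subsequence $\zeta_n$ converges to a nonzero $\zeta\in E_q$ and $U_n\zeta$ converges in norm. Hence $\zeta\in V$.

It follows that $V=E_q$, and also $V'=E_p$ because $TV\subset V'$. Thus $T:E_q\to E_p$ is unitary, and $U_n\to T$ and $U_n^*\to T^*$ strongly. For $\psi,\psi'\in C_c(G\sqcup H)$ the operators $U_n\psi_{q_n}U_n^*$ and $\psi'_{p_n}$ commute, and so do their strong limits $T\psi_qT^*$ and $\psi'_p$. The maximal abelian algebras $T\cM_qT^*$ and $\cM_p$ therefore commute, so they coincide.

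Finally, if $T\ne0$ choose $\varphi$ and $\xi$ with $\varphi_pT\xi\ne0$. This vector is the weak limit of $\varphi_{p_n}U_n\xi$, so the hypothesis holds.
\end{proof}

\paragraph{Openness.}

\begin{lemma}\label{open}
The maps $r:Z\to X$ and $s:Z\to Y$ are open and surjective.
\end{lemma}

\begin{proof}
We treat $r$. The argument uses only that its image is dense, so by Lemma~\ref{dense} it applies to $s$ after exchanging $\cG$ and $\cH$.

Let $x_0\in X$. By Lemma~\ref{compact}\eqref{compact1} there are $a\in A$, $\varphi\in C_c(G)$ with $|\varphi|\le1$, and a compact neighborhood $K$ of $x_0$, such that $\|\varphi_x\pi_x(a)\|\ge2$ for all $x\in K$. Choose $f\in C_c(\cH)$ with $\|a-f\|\le1$, and let
\[
C=\bigl\{(x,U,y)\in Z\st x\in K,\ \|\varphi_xUf_y\|\ge1/(2c_f)\bigr\}\;.
\]
This set is compact. Indeed, a sequence in $C$ has a subsequence $(x_n,U_n,y_n)$ that converges to some $(x,T,y)$ in $K\times\mathbb B\times s(\supp f)$. Since $f_{y_n}\to f_y$, Lemma~\ref{dichotomy} applies with $\xi=f_y$. So the limit lies in $Z$, and by strong convergence it lies in $C$.

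Now let $(x,U,y)\in Z$ with $x\in K$. The operator $d=U^*\varphi_xU\in\cM_y$ satisfies $\|d\,\pi_y(f)\|=\|\varphi_x\pi_x(f)\|\ge1$. By Lemma~\ref{schur} there is $\gamma\in\Lambda$ with $r(\gamma)=y$ and
\[
\|\varphi_xUR_\gamma f_{s(\gamma)}\|=\|d\,R_\gamma f_{s(\gamma)}\|\ge1/(2c_f)\;.
\]
Thus $(x,UR_\gamma,s(\gamma))\in C$. The compact set $r(C)$ therefore contains $K\cap r(Z)$, and by density it contains the interior of $K$. This proves surjectivity.

For openness, let $z\in Z$ with $r(z)=x_0$, and let $x_n\to x_0$. It suffices to lift a subsequence of $(x_n)$ to a sequence that converges to $z$. For large $n$ choose $z_n\in C$ with $r(z_n)=x_n$. Along a subsequence, $z_n\to z'$ with $r(z')=x_0$. Then $\gamma=z'^{-1}z$ lies in $\Lambda$, and $s(z_n)\to r(\gamma)$. Since $\Lambda$ has open range map, along a further subsequence there are $\gamma_n\to\gamma$ with $r(\gamma_n)=s(z_n)$. The elements $z_n\gamma_n$ lift $x_n$ and converge to $z$.
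\end{proof}

\subsection{Reconstruction}

\paragraph{The equivalence.}

\begin{theorem}\label{reconstruction}
Let $\cG$ and $\cH$ be twisted groupoids with $G$ topologically principal, and let $\Phi$ be an isomorphism between their pairs. Then $\Xi$ is a linking twist. In particular, $\cG$ and $\cH$ are equivalent and $H$ is topologically principal.
\end{theorem}

\begin{proof}
By Lemma~\ref{dichotomy}, $\Xi$ is closed in $(X\sqcup Y)\times(\mathbb B\setminus\{0\})\times(X\sqcup Y)$. So it is second countable, locally compact and Hausdorff, and the same holds for $L=\Xi/\TT$ because $\TT$ is compact. It is the disjoint union of the open sets $\Sigma$, $Z$, $Z^{-1}$ and $\Lambda$. By Lemma~\ref{open} its range map is open and every orbit meets both $X$ and $Y$. Since $r:Z\to X$ is open, the elements of $Z$ with free range are dense in $Z$. Their sources are free units of $H$, and these are dense in $Y$.
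\end{proof}

\paragraph{Implementation of isomorphisms.}

Let $\cL$ be the twisted groupoid obtained from $\Xi$. We mark its Hilbert spaces, regular representations and translations with a tilde. Splitting arrows according to their range gives $\tilde E_p=\tilde E_p^X\oplus\tilde E_p^Y$, with $\tilde E_x^X=E_x$ for $x\in X$ and $\tilde E_y^Y=E_y$ for $y\in Y$. Translation shows that on $C_c(\cG)$ each $\tilde\pi_p$ is equivalent to some $\pi_x\oplus0$, and similarly on $C_c(\cH)$. So $C_r^*(\cG)$ and $C_r^*(\cH)$ are the corners of $C_r^*(\cL)$ cut by the multipliers $\chi_X$ and $\chi_Y$.

\begin{theorem}\label{inner}
There is $v\in M(C_r^*(\cL))$ such that $vv^*=\chi_X$, $v^*v=\chi_Y$, and
\[
\Phi(a)=v^*av\qquad\textrm{for all }a\in C_r^*(\cG)\;.
\]
\end{theorem}

\begin{proof}
Given $p$, choose $\alpha,\beta\in\Xi_p$ with $r(\alpha)\in X$ and $r(\beta)\in Y$. Write $\alpha\beta^{-1}=(x,U,y)$, and define
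\[
v_p=\tilde R_\alpha^*\,U\,\tilde R_\beta:\tilde E_p^Y\to\tilde E_p^X\;,
\]
extended by zero on $\tilde E_p^X$. Replacing $\alpha$ by $\gamma\alpha$ with $\gamma\in\Sigma$ replaces $U$ by $R_\gamma U$, and similarly for $\beta$, so $v_p$ does not depend on the choices. Hence the family $v=(v_p)$ commutes with all the translations. Both $v_p$ and $v_p^*$ are strongly continuous in $p$, since by openness $\alpha$ and $\beta$ can be chosen to converge along a subsequence of any convergent sequence of units. Identify $C=C_r^*(\cL)$ with its image under $\bigoplus_p\tilde\pi_p$. Then $v$ satisfies the three equations of the statement, and it remains to prove that it is a multiplier of $C$.

Each $v_p$ conjugates the multiplication operators on $\tilde E_p^Y$ onto those on $\tilde E_p^X$, so it has the form \eqref{weighted} for some $\tau_p$. For $\psi\in C_c(L)$ let $e_p^\psi$ be the operator of multiplication on $\tilde E_p^Y$ by
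\[
\beta\mapsto\psi\bigl(\tau_p^{-1}(\beta)\,\beta^{-1}\bigr)\;.
\]
This family commutes with translations because $v$ does. It is also strongly continuous. Indeed, for $\varphi\in C_c(L)$ the function $\psi(\alpha\beta^{-1})\varphi(\beta)$ is a uniform limit of finite sums $\sum_i\varphi^i(\alpha)\psi^i(\beta)$ with $\varphi^i,\psi^i\in C_c(L)$. So $e_p^\psi\varphi_p$ is a norm limit, uniformly in $p$, of the strongly continuous families $\sum_iv_p^*\varphi^i_pv_p\psi^i_p$.

Let $f\in C_c(\cH)$ and $f'\in C_c(\cG)$. We have $\tilde\pi_p(f)\xi=\int\xi(\beta)\tilde R_{\beta^{-1}}f_{r(\beta)}\,d\beta$ for compactly supported continuous $\xi$, where $d\beta$ is the Haar measure on $\Xi_p$, and likewise for $f'$. Therefore the operator $\tilde\pi_p(f')^*v_pe_p^\psi\tilde\pi_p(f)$ has the kernel $k(\alpha\beta^{-1})$, where
\[
k(\gamma)=\bigl\langle v_{r(\gamma)}e_{r(\gamma)}^\psi\tilde R_\gamma f_{s(\gamma)},\,f'_{r(\gamma)}\bigr\rangle\;.
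\]
This function is continuous and equivariant. If $k(\gamma)\ne0$ then, with $\tau=\tau_{r(\gamma)}$, there is $\alpha$ such that $f'(\alpha)$, $\psi(\alpha\tau(\alpha)^{-1})$ and $f(\tau(\alpha)\gamma)$ are all nonzero. So $k$ is supported in the compact set $(\supp f')^{-1}(\supp\psi)(\supp f)$. Hence $f'^*ve^\psi f\in C$.

Let $\psi_n\in C_c(L)$ be nonnegative and increase pointwise to $1$. By Dini's theorem $\sup_p\|(1-e_p^{\psi_n})f_p\|\to0$, and by \eqref{schur2} it follows that $\|(1-e^{\psi_n})f\|\to0$. Thus $f'^*vf\in C$. Consequently $v\Phi(a)b=avb\in C$ for all $a\in C_r^*(\cG)$ and $b\in C_r^*(\cH)$, and so
\[
C_r^*(\cG)\,v=v\,C_r^*(\cH)\subset C\;.
\]
An approximate unit of the corner $\chi_YC\chi_Y$ is a left approximate unit for $\chi_YC$. Hence $vC=v\chi_YC\subset C$, and similarly $Cv\subset C$.
\end{proof}

\section{Stable isomorphisms}

In this section we prove a converse to Theorem~\ref{reconstruction}, and deduce the classification. Stabilization by the discrete pair $(\Cpt(\ell^2),c_0)$, which serves for ample groupoids \cite{CRS}, cannot work in general. For instance, the circle is equivalent to the \'etale groupoid of a cover by two arcs, but the two unit spaces do not become homeomorphic when multiplied by $\mathbb N$. So we stabilize by $I=[0,1]$ with Lebesgue measure.

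\subsection{Absorption of measured spaces}

\paragraph{Stabilization.}

The \emph{stabilization} $(A,D)^s$ of the pair of $\cG$ consists of $A\otimes\Cpt(L^2(I))$ and the strict closure of the algebraic tensor product $D\otimes L^\infty(I)$ in its multiplier algebra. This is also the strict closure of $C_0(X)\otimes C(I)$, so $(A,D)^s$ is the pair of $\cG[X\times I]$. Two pairs are \emph{stably isomorphic} if their stabilizations are isomorphic.

\paragraph{Hilbert modules of measured spaces.}

For a measured space $W$ over $X$, let $F(W)$ be the Hilbert $C_0(X)$-module obtained by completing $C_c(W)$ with respect to the inner product $x\mapsto\int\overline uu'\,dm^x$. Let $\Delta(W)$ be the strict closure of $C_0(W)$ in the algebra $M(\Cpt(F(W)))$ of adjointable operators.

\begin{lemma}\label{absorption}
For every measured space $Z$ over $X$ there is a unitary $F(Z\times I)\to F(X\times I)$ that conjugates $\Delta(Z\times I)$ onto $\Delta(X\times I)$.
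\end{lemma}

\begin{proof}
Multiplying the measures by a strictly positive continuous function changes $F$ and $\Delta$ only by a unitary. A rapidly convergent sum of nonnegative functions in $C_c(Z)$ without common zeros has continuous positive fiber integrals, and we may divide it by these. So we may assume that the measures of $Z$ are probability measures.

Let $W$ be any measured space over $X$ with probability measures $m^x$. Let $\cR$ be the C*-algebra of bounded Borel functions on $W$ whose set of discontinuities is $m^x$-null for every $x$. By the portmanteau theorem, $x\mapsto\int u\,dm^x$ is continuous for $u\in\cR$. Call a $*$-subalgebra $\cS\subset\cR$ \emph{total} if it is a $C_c(X)$-module and is dense in $L^2(m^x)$ for every $x$. Both $C_c(W)$ and $\cR$ are total.

Let $\cS$ be total, $u\in\cR$, $K\subset X$ compact, and $\varepsilon>0$. Then the norm closure of $\cS$ contains a function $u'$ such that
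\[
\|u'\|_\infty\le\|u\|_\infty\qquad\textrm{and}\qquad\|u-u'\|_{L^2(m^x)}<\varepsilon\quad\textrm{for all }x\in K\;.
\]
Indeed, at a single $x$ this follows from density and truncation. The inequality persists near $x$, and a partition of unity on $X$ combines finitely many such functions. It follows that $F(W)$ is the completion of $C_c(X)\cS$ for every total $\cS$, and that $\cR$ acts on $F(W)$ by adjointable operators. Since bounded $*$-strong convergence on a Hilbert module is strict convergence, it also follows that the strict closure of every total $\cS$ is $\Delta(W)$.

Now take $W=Z\times I$. Choose a sequence of continuous functions $h_k:Z\to I$ that includes the rational constants, and such that for any $z\ne z'$ there is $k$ with $h_k(z)=1$ and $h_k(z')=0$. Let
\[
B_k=\{(z,t)\in Z\times I\st t<h_k(z)\}\;.
\]
The boundary of $B_k$ lies in the graph of $h_k$, so $\chi_{B_k}\in\cR$. The sets $B_k$ separate the points of $Z\times(0,1)$, so they generate its Borel sets. For a word $\omega\in\{0,1\}^n$ let $B_\omega$ be the intersection, over $k\le n$, of $B_k$ or its complement, according to the $k$-th letter. The functions $m_\omega(x)=m^x(B_\omega)$ are continuous. Because of the rational constants, their maximum over the words of length $n$ tends to zero.

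Order the words of each length lexicographically, and let
\[
J_\omega=\Bigl\{(x,t)\in X\times I\ \Big\vert\ \sum_{\omega'<\omega}m_{\omega'}(x)\le t<\sum_{\omega'\le\omega}m_{\omega'}(x)\Bigr\}\;.
\]
Then $J_\omega=J_{\omega0}\sqcup J_{\omega1}$, just as $B_\omega=B_{\omega0}\sqcup B_{\omega1}$. The fiber of $J_\omega$ over $x$ is an interval of length $m_\omega(x)$ whose endpoints vary continuously. So the functions $b\chi_{B_\omega}$ and $b\chi_{J_\omega}$, with $b\in C_c(X)$, span total algebras for $Z\times I$ and $X\times I$, respectively. The assignment $b\chi_{B_\omega}\mapsto b\chi_{J_\omega}$ preserves inner products, so it extends to a unitary $F(Z\times I)\to F(X\times I)$. This conjugates one total algebra of operators onto the other, and therefore also their strict closures.
\end{proof}

\begin{lemma}\label{pullback}
For every measured space $Z$ over $X$, the pairs of $\cG$ and $\cG[Z]$ are stably isomorphic.
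\end{lemma}

\begin{proof}
Let $W$ be a measured space over $X$, and let $A=C_r^*(\cG)$. The regular representation of $\cG[W]$ at a unit over $x$ acts on $F(W)\otimes_{C_0(X)}E_x$. For $u\in C_c(W)$ let $T_u\xi=u\otimes\xi$. The function
\[
(z,\gamma,z')\mapsto u(z)f(\gamma)\overline{u'(z')}\qquad\bigl(u,u'\in C_c(W),\ f\in C_c(\cG)\bigr)
\]
acts as $T_u\pi_x(f)T_{u'}^*$, and these functions span a dense subspace of $C_r^*(\cG[W])$. The same operators span a dense subspace of $\Cpt(F(W)\otimes_{C_0(X)}A)$ in the faithful representation induced from $\bigoplus_x\pi_x$. Hence
\[
C_r^*(\cG[W])\cong\Cpt\bigl(F(W)\otimes_{C_0(X)}A\bigr)\;,
\]
and $b\in C_0(W)$ corresponds to $b\otimes1$. The map $S\mapsto S\otimes1$ extends a nondegenerate homomorphism on $\Cpt(F(W))$, so it is strictly continuous. The diagonal of $\cG[W]$ is therefore the strict closure of $\Delta(W)\otimes1$. By Lemma~\ref{absorption} the pairs of $\cG[Z\times I]$ and $\cG[X\times I]$ are isomorphic, and these are the two stabilizations.
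\end{proof}

\subsection{Classification up to equivalence}

\paragraph{The main theorem.}

\begin{theorem}\label{main}
Let $\cG$ and $\cH$ be twisted groupoids. If they are equivalent then their pairs are stably isomorphic. The converse holds if at least one of the two groupoids is topologically principal.
\end{theorem}

\begin{proof}
Let $\Xi$ be a linking twist, and let $Z\subset\Xi$ be the space of arrows from $Y$ to $X$. The Haar system of $\Xi$ makes $s:Z\to Y$ a measured space over $Y$, and its image under inversion makes $r:Z\to X$ a measured space over $X$. The map
\[
\Sigma[Z]\to\Lambda[Z]\;,\qquad(z,\gamma,z')\mapsto(z,z^{-1}\gamma z',z')\;,
\]
is an isomorphism of twists. On either side the arrows with source $z'$ are parametrized by $(\gamma,\eta)\in\Sigma_{r(z')}\times\Lambda_{s(z')}$, with $z=\gamma z'\eta^{-1}$. By right invariance both Haar measures become $\lambda_{r(z')}\times\mu_{s(z')}$ in these coordinates. Hence $\cG[Z]\cong\cH[Z]$, and by Lemma~\ref{pullback} the pairs of $\cG$ and $\cH$ are stably isomorphic.

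Conversely, let $G$ be topologically principal. Then so is the groupoid of $\cG[X\times I]$. If the pairs are stably isomorphic, Theorem~\ref{reconstruction} shows that $\cG[X\times I]$ and $\cH[Y\times I]$ are equivalent. These are equivalent to $\cG$ and $\cH$, respectively.
\end{proof}

\paragraph{Consequences.}

An equivalence identifies orbit spaces, and it identifies the isotropy groups of corresponding orbits. Together with the description of Cartan pairs recalled in the introduction, this gives:

\begin{corollary}
The stabilized pair of a topologically principal twisted groupoid determines its orbit space and, for each orbit, the isotropy group as a topological group together with its central extension by $\TT$. The pair is stably isomorphic to $(A,M(B))$ for some separable Cartan pair $(A,B)$ if and only if the twisted groupoid is equivalent to an \'etale one. This never happens if some isotropy group is not discrete.
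\end{corollary}

Green's symmetric imprimitivity theorem \cite{Rieffel} produces Morita equivalent crossed products from commuting free and proper actions. Once diagonals are taken into account, it has a converse.

\begin{corollary}
Let locally compact groups $\Gamma$ and $\Gamma'$ act on locally compact spaces $X$ and $Y$, and suppose that the points with trivial stabilizer are dense in $X$. The following conditions are equivalent:
\begin{enumerate}
\item The pairs formed by $C_0(X)\rtimes_r\Gamma$ and $C_0(Y)\rtimes_r\Gamma'$ with the strict closures of $C_0(X)$ and $C_0(Y)$ are stably isomorphic;
\item There is a locally compact space $Z$ with commuting free and proper actions of $\Gamma$ and $\Gamma'$ such that $X\cong Z/\Gamma'$ as $\Gamma$-spaces and $Y\cong Z/\Gamma$ as $\Gamma'$-spaces.
\end{enumerate}
In particular, these conditions hold if some isomorphism of the crossed products maps $C_0(X)$ onto $C_0(Y)$.
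\end{corollary}

\begin{proof}
A space $Z$ as in the second condition is the same thing as an equivalence of the two transformation groupoids. Apply Theorem~\ref{main} with trivial twists.
\end{proof}

\section{Limits of reconstruction}

In the \'etale case an isomorphism that preserves $C_0(X)$ comes from an isomorphism of twists. We finish by showing that this fails in general, for the groupoid, for the twist, and even for the partition of $X$ into orbits.

\subsection{Groupoids and twists}

\paragraph{Non-isomorphic groupoids.}

\begin{theorem}
There are non-isomorphic compact topologically principal groupoids $G$ and $H$ with Haar systems and the same unit space $X$, and an isomorphism $C_r^*(G)\to C_r^*(H)$ which is the identity on $C(X)$.
\end{theorem}

\begin{proof}
Let $X$ be the one-point compactification of a sequence $S_1,S_2,\ldots$ of copies of $\TT$, and let $m$ be normalized Lebesgue measure on $\TT$. Let $\theta=(\theta_n)$ be a sequence of continuous maps $\TT\to\TT$ such that $m\{z\st\theta_n(z)\ne z\}\to0$. Consider the closed subgroupoid
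\[
G^\theta=\bigcup_n\bigl\{(z,\theta_n(z)/\theta_n(z'),z')\st z,z'\in S_n\bigr\}\ \cup\ \bigl\{(\infty,t,\infty)\st t\in\TT\bigr\}
\]
of $X\times\TT\times X$. All its units except $\infty$ are free. Every source fiber is a copy of $\TT$, and the measures $m$ form a Haar system, continuity at $\infty$ being due to the condition on $\theta$.

The regular representation at a point of $S_n$ sends $f\in C(G^\theta)$ to the operator on $L^2(\TT)$ with kernel $f(z,\theta_n(z)/\theta_n(z'),z')$. As $n\to\infty$ these kernels converge in $L^2(m\times m)$ to $f(\infty,z/z',\infty)$, which is the kernel of $\pi_\infty(f)$. So $C_r^*(G^\theta)$ embeds in the algebra of norm convergent sequences in $\Cpt(L^2(\TT))$ with limit in $C^*(\TT)$. Its image contains all the null sequences and has every element of $C^*(\TT)$ as a limit, so it is this whole algebra. A function $b\in C(X)$ acts on the $n$-th term as multiplication by $b\vert_{S_n}$. Neither the algebra nor this action depends on $\theta$.

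Let $G$ be obtained by taking every $\theta_n$ to be the identity. Let $H$ be obtained from maps $\theta_n$ of degree zero that equal the identity outside an arc of length $1/n$. Write $c$ for the middle coordinate on either groupoid, and suppose that $\iota:H\to G$ is an isomorphism. Put $F=c\circ\iota$ and $F_\infty(t)=F(\infty,t,\infty)$. The functions $F$ and $F_\infty\circ c$ agree on $H_\infty$, so by compactness they are uniformly close, hence homotopic, on $H_x$ for $x\in S_n$ and $n$ large. Since $c$ is null-homotopic on $H_x$, so is $F$. But $F$ maps $H_x$ homeomorphically onto $\TT$, because $c$ does so with each source fiber of $G$. This is a contradiction.
\end{proof}

\paragraph{Non-isomorphic twists.}

\begin{example}
Let $G$ be the pair groupoid of the sphere $S^2$ with its area measure, and let $\Sigma=(S^3\times S^3)/\TT$ be the gauge groupoid of the Hopf bundle. This twist is nontrivial even as a circle bundle. Its C*-algebra consists of the compact operators on the square integrable sections of a line bundle over $S^2$. A Borel trivialization of the line bundle gives an isomorphism onto $C_r^*(G)=\Cpt(L^2(S^2))$ which is the identity on $C(S^2)$.
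\end{example}

\subsection{Orbits}

\paragraph{The Kronecker flow.}

Let $\vartheta$ be irrational, let $\RR$ act on $X=\RR^2/\ZZ^2$ by translation along $(1,\vartheta)$, and let $A=C(X)\rtimes\RR$. The transformation groupoid is a principal Lie groupoid.

\begin{theorem}
There are a unitary $u\in M(A)$ and a homeomorphism $h$ of $X$ such that $ubu^*=b\circ h^{-1}$ for all $b\in C(X)$, and such that $h$ maps a compact arc of one orbit onto a curve that meets every orbit.
\end{theorem}

\begin{proof}
Let $J_1,J_2,\ldots$ be the gaps of the middle thirds Cantor set. They form a countable dense linear order without endpoints, and so does $(\ZZ+\vartheta\ZZ)\cap(0,1)$. Hence there is a continuous nondecreasing surjection $c:I\to I$ which is constant on each $J_j$, with value congruent to $n_j\vartheta$ modulo $1$ for some $n_j\in\ZZ$. Define
\[
h(x_1,x_2)=(x_1,x_2+c(x_1))\qquad(0\le x_1\le1)\;.
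\]
This is a homeomorphism of $X$. For $t\in I$ the point $h(t,t\vartheta)$ lies in the orbit of $(0,c(t))$, and every orbit is of this form.

If $b\in C(X)$ depends only on $x_1$ then \eqref{schur2} gives $\|bf\|\le c'_f\|b\|_{L^2(I)}$ for each compactly supported continuous $f$, with $c'_f$ independent of $b$. So the inclusion of these functions extends to a unital $*$-homomorphism $L^\infty(I)\to M(A)$ that turns bounded $L^2$ convergence into strict convergence. Let $p_j$ be the image of $\chi_{J_j}$. As the Cantor set is null, $\sum_jp_j=1$ strictly.

Let $u_t\in M(A)$ be the unitaries that implement the flow. For $n\in\ZZ$ we have $(u_nbu_n^*)(x_1,x_2)=b(x_1,x_2-n\vartheta)$, so $u_n$ commutes with every $p_j$. Therefore $u=\sum_jp_ju_{n_j}$ converges strictly to a unitary. For $b\in C(X)$ the functions $u_{n_j}bu_{n_j}^*$ and $b\circ h^{-1}$ agree where $x_1\in J_j$. Since $p_j$ is a strict limit of continuous functions supported there, we obtain
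\[
ubu^*=\sum_jp_j\,u_{n_j}bu_{n_j}^*=\sum_jp_j\,(b\circ h^{-1})=b\circ h^{-1}\;.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{CRS}
T.~M. Carlsen, E.~Ruiz, and A.~Sims.
\newblock Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphisms of graph $C^*$-algebras and Leavitt path algebras.
\newblock {\em Proc. Amer. Math. Soc.}, 145:1581--1592, 2017.

\bibitem{CRST}
T.~M. Carlsen, E.~Ruiz, A.~Sims, and M.~Tomforde.
\newblock Reconstruction of groupoids and $C^*$-rigidity of dynamical systems.
\newblock {\em Adv. Math.}, 390:107923, 2021.

\bibitem{DD}
J.~Dixmier and A.~Douady.
\newblock Champs continus d'espaces hilbertiens et de $C^*$-alg\`ebres.
\newblock {\em Bull. Soc. Math. France}, 91:227--284, 1963.

\bibitem{Exel}
R.~Exel.
\newblock Noncommutative Cartan subalgebras of $C^*$-algebras.
\newblock {\em New York J. Math.}, 17:331--382, 2011.

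\bibitem{FM}
J.~Feldman and C.~C. Moore.
\newblock Ergodic equivalence relations, cohomology, and von Neumann algebras. I, II.
\newblock {\em Trans. Amer. Math. Soc.}, 234:289--359, 1977.

\bibitem{Kechris}
A.~S. Kechris.
\newblock {\em Classical descriptive set theory}.
\newblock Springer, New York, 1995.

\bibitem{Kumjian}
A.~Kumjian.
\newblock On $C^*$-diagonals.
\newblock {\em Canad. J. Math.}, 38:969--1008, 1986.

\bibitem{Lance}
E.~C. Lance.
\newblock {\em Hilbert $C^*$-modules}.
\newblock Cambridge University Press, Cambridge, 1995.

\bibitem{Li}
X.~Li.
\newblock Continuous orbit equivalence rigidity.
\newblock {\em Ergodic Theory Dynam. Systems}, 38:1543--1563, 2018.

\bibitem{MRW}
P.~S. Muhly, J.~N. Renault, and D.~P. Williams.
\newblock Equivalence and isomorphism for groupoid $C^*$-algebras.
\newblock {\em J. Operator Theory}, 17:3--22, 1987.

\bibitem{Ozawa}
N.~Ozawa.
\newblock Dixmier approximation and symmetric amenability for $C^*$-algebras.
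\newblock {\em J. Math. Sci. Univ. Tokyo}, 20:349--374, 2013.

\bibitem{RenaultLNM}
J.~Renault.
\newblock {\em A groupoid approach to $C^*$-algebras}, volume 793 of {\em Lecture Notes in Mathematics}.
\newblock Springer, Berlin, 1980.

\bibitem{Renault}
J.~Renault.
\newblock Cartan subalgebras in $C^*$-algebras.
\newblock {\em Irish Math. Soc. Bull.}, 61:29--63, 2008.

\bibitem{Resende}
P.~Resende.
\newblock Quantales and Fell bundles.
\newblock {\em Adv. Math.}, 325:312--374, 2018.

\bibitem{RS}
P.~Resende and J.~P. Santos.
\newblock Linear structures on locales.
\newblock {\em Theory Appl. Categ.}, 31:502--541, 2016.

\bibitem{Rieffel}
M.~A. Rieffel.
\newblock Applications of strong Morita equivalence to transformation group $C^*$-algebras.
\newblock In {\em Operator algebras and applications, Part I}, volume 38 of {\em Proc. Sympos. Pure Math.}, pages 299--310. Amer. Math. Soc., 1982.

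\bibitem{SW}
A.~Sims and D.~P. Williams.
\newblock Renault's equivalence theorem for reduced groupoid $C^*$-algebras.
\newblock {\em J. Operator Theory}, 68:223--239, 2012.

\bibitem{SpW}
J.~\v{S}pakula and R.~Willett.
\newblock On rigidity of Roe algebras.
\newblock {\em Adv. Math.}, 249:289--310, 2013.

\bibitem{Tatsuuma}
N.~Tatsuuma.
\newblock A duality theorem for locally compact groups.
\newblock {\em J. Math. Kyoto Univ.}, 6:187--293, 1967.

\bibitem{Williams}
D.~P. Williams.
\newblock {\em A tool kit for groupoid $C^*$-algebras}, volume 241 of {\em Mathematical Surveys and Monographs}.
\newblock Amer. Math. Soc., Providence, RI, 2019.

\end{thebibliography}
\end{document}
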